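\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{desc}[thm]{Description}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[The Szlenk index and weakly null trees]
{The Szlenk index and weakly null trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Alspach, Judd and Odell proved that the Szlenk index and the
  $\ell_1^+$-weakly null index agree on every separable Banach space
  without a copy of $\ell_1$. We derive their theorem from one lemma about
  sequences and two short inductions. No tree is built in the dual, nothing
  is pruned, and spaces with non-separable dual need no separate treatment.
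  The argument also gives the best constant.
\end{abstract}
\maketitle

\section{Introduction}

The Szlenk index $\eta(X)$ of a separable Banach space $X$,
see~\cite{sz}, is computed from subsets of the dual ball. Alspach, Judd and
Odell~\cite[Theorem~4.2]{ajo} showed that, when $\ell_1$ does not embed into
$X$, it equals an index $I_w^+(X)$ computed from weakly null trees in $X$
itself. In this note we give a simpler proof of that theorem.

The harder inequality is $\eta(X)\leq I_w^+(X)$. For $X^*$ separable, the
proof in~\cite{ajo} builds a tree of functionals, takes differences, prunes,
and constructs a second tree almost biorthogonal to the first. For $X^*$
non-separable it uses a different argument, based on a theorem of
Stegall~\cite{st}. Causey extended the result to certain weak$^*$ compact
sets in~\cite{c1}, and to all of them in~\cite{c2}. The proof in~\cite{c2}
is the closest to ours. It too begins with a tree of functionals, and then
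constructs a tree of vectors and a map between the two trees, with a
summable sequence controlling the errors. It produces weakly null nets, and
its branches need not be normalized or basic, so further work is needed to
recover the statement in~\cite{ajo}.

Two observations shorten the proof. First, our induction hypothesis involves
just one functional and one finite sequence, related by strict inequalities.
These persist when a vector is appended, so there are no errors to add up.
Second, we diagonalize in the dual ball, which is weak$^*$ metrizable,
\emph{before} choosing the next vectors. Hence we never have to merge
infinitely many weakly null sequences into one. Limit ordinals are then
handled exactly like successors, and separability of $X^*$ plays no role.

The other ingredients are known. Differences of a weakly Cauchy sequence are
used in~\cite[Lemma~4.6]{ajo}, the functional at a node is made large on the
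whole branch below it in~\cite[Lemma~3.4(i)]{c2}, and the control of basis
constants is Mazur's argument. Our proof of the easier inequality is the
compactness argument of~\cite[Lemma~4.9]{ajo} and~\cite[Lemma~3.4(ii)]{c2},
with the successor and limit cases combined. Beyond basic functional
analysis we use only Rosenthal's theorem~\cite{r}: \emph{if $\ell_1$ does
not embed into $X$, then every bounded sequence in $X$ has a weakly Cauchy
subsequence.}

Section~\ref{sec:trees} describes the trees and the index $I_w^+(X)$.
Section~\ref{sec:szlenk} contains the definition of the Szlenk index and the
proof.

\section{Weakly Null Trees}
\label{sec:trees}

In this section we recall the definitions from~\cite{ajo} and put them in
recursive form. Throughout, $X$ is a separable real Banach space with closed
unit ball $B_X$, and $\alpha,\beta$ denote countable ordinals. The
concatenation of finite sequences $z$ and $w$ is written $(z,w)$, and a
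vector is identified with a sequence of length one.

\begin{desc}
  Let $T(0,s)$ be empty. The tree $T(\alpha+1,s)$ consists of an infinite
  sequence of incomparable nodes, each followed by a copy of $T(\alpha,s)$.
  For a limit ordinal $\alpha$ one fixes successor ordinals
  $\gamma_n+1\nearrow\alpha$, and $T(\alpha,s)$ is the disjoint union of the
  trees $T(\gamma_n+1,s)$.

  For each $\alpha>0$ enumerate the initial nodes of $T(\alpha,s)$. The
  $m$th one is followed by a copy of $T(\alpha_m,s)$ for some
  $\alpha_m<\alpha$; we keep the notation $\alpha_m$ throughout. There is an
  infinite set $M\subseteq\N$ such that
  \begin{equation}\label{eq:cofinal}
    \text{for each }\beta<\alpha,\quad \alpha_m\geq\beta
    \text{ for all but finitely many }m\in M.
  \end{equation}
  Indeed, take $M=\N$ if $\alpha$ is a successor, and otherwise select one
  initial node from each $T(\gamma_n+1,s)$.
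\end{desc}

\begin{defn}
  Let $T$ be a set of non-empty finite sequences in $X$, ordered by
  extension and containing the non-empty initial segments of its members. It
  is a \emph{weakly null tree of order $\alpha$} if it is order isomorphic
  to $T(\alpha,s)$ and each non-empty set $\{y\in X:(z,y)\in T\}$, where
  $z\in T\cup\{\emptyset\}$, is a weakly null sequence when listed without
  repetition. The order of the listing is immaterial.
\end{defn}

\begin{defn}
  For a normalized sequence $z=(x_i)_1^n$, the basis constant $b(z)$ is the
  least $b\in[1,\infty]$ such that
  $\|\sum_1^j a_ix_i\|\leq b\|\sum_1^n a_ix_i\|$ for all $j\leq n$ and all
  scalars $a_i$. We set $b(\emptyset)=1$. Given $K\geq1$, we call $z$ an
  \emph{$\ell_1^+$-$K$-sequence} if $b(z)\leq K$ and
  \[
    \Bigl\|\sum_1^n a_ix_i\Bigr\|\geq\frac1K\sum_1^n a_i
    \qquad\text{for all }a_1,\dots,a_n\geq0 .
  \]
  An \emph{$\ell_1^+$-$K$-weakly null tree} is a weakly null tree whose
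  nodes are $\ell_1^+$-$K$-sequences. The \emph{$\ell_1^+$-weakly null
  index} $I_w^+(X)$ is the supremum of the orders of these trees, over all
  $K\geq1$.
\end{defn}

For the inductions we let a tree start after a given sequence. Let
$L_\alpha(K)$ be the set of $\ell_1^+$-$K$-sequences $z$, possibly empty,
for which there is a weakly null tree $T$ of order $\alpha$ such that
$(z,w)$ is an $\ell_1^+$-$K$-sequence for every $w\in T$. Thus $L_0(K)$
consists of all $\ell_1^+$-$K$-sequences, and $\emptyset\in L_\alpha(K)$
means that $X$ has an $\ell_1^+$-$K$-weakly null tree of order $\alpha$.
Splitting a tree into its initial nodes and the trees which follow them, we
see that for $\alpha>0$
\begin{equation}\label{eq:rec}
  z\in L_\alpha(K)\iff
  \begin{array}{l}
    \text{there is a weakly null sequence $(y_m)$ of distinct unit}\\
    \text{vectors with $(z,y_m)\in L_{\alpha_m}(K)$ for every $m$.}
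  \end{array}
\end{equation}

\section{The Szlenk Index}
\label{sec:szlenk}

In this section we compare the two indices. Since $X$ is separable,
$B_{X^*}$ is compact and metrizable in the weak$^*$ topology. Fix a metric
$d$ for this topology.

\begin{defn}
  For $\e>0$ let $P_0(\e)=B_{X^*}$. Let $P_{\alpha+1}(\e)$ consist of those
  $f\in B_{X^*}$ which are the weak$^*$ limit of a sequence $(f_m)$ in
  $P_\alpha(\e)$ with $\liminf\|f_m-f\|\geq\e$. At limit ordinals let
  $P_\alpha(\e)=\bigcap_{\beta<\alpha}P_\beta(\e)$. The \emph{Szlenk index}
  of $X$ is
  \[
    \eta(X)=\sup\{\alpha<\omega_1:
      P_\alpha(\e)\neq\emptyset\text{ for some }\e>0\}.
  \]
\end{defn}

The operation leading from $P_\alpha(\e)$ to $P_{\alpha+1}(\e)$ preserves
inclusions. By induction the sets $P_\alpha(\e)$ therefore decrease with
$\alpha$, and so
\begin{equation}\label{eq:P}
  P_\alpha(\e)=\bigcap_{\beta<\alpha}P_{\beta+1}(\e)
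  \qquad\text{for every }\alpha>0 .
\end{equation}

\begin{thm}[Alspach, Judd and Odell]\label{thm:main}
  Let $X$ be a separable Banach space into which $\ell_1$ does not embed.
  Then $\eta(X)=I_w^+(X)$.
\end{thm}

We shall show that the two indices are suprema of the same set of countable
ordinals. We first pass from the sets $P_\alpha(\e)$ to trees.

\begin{prop}\label{prop:up}
  Suppose that $\ell_1$ does not embed into $X$, and let $K>\max(1,2/\e)$.
  If $P_\alpha(\e)\neq\emptyset$, then $X$ has an $\ell_1^+$-$K$-weakly null
  tree of order $\alpha$.
\end{prop}

With $K>1$ fixed, call $f\in B_{X^*}$ a \emph{witness} for a normalized
sequence $z=(x_i)_1^n$ if
\[
  b(z)<K\qquad\text{and}\qquad f(x_i)>1/K\quad(1\leq i\leq n).
\]
A sequence with a witness $f$ is an $\ell_1^+$-$K$-sequence, as one sees by
applying $f$ to $\sum a_ix_i$. Every $f\in B_{X^*}$ is a witness for the
empty sequence. The following lemma lengthens $z$ by one term.

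\begin{lem}\label{lem:step}
  Suppose that $\ell_1$ does not embed into $X$. Let $f$ be a witness for
  $z$, and let $(f_m)\subseteq B_{X^*}$ converge weak$^*$ to $f$ with
  $\liminf\|f_m-f\|>2/K$. Then there are $m_1<m_2<\cdots$ and a weakly null
  sequence $(y_k)$ of distinct unit vectors such that $f_{m_k}$ is a witness
  for $(z,y_k)$ for every $k$.
\end{lem}

\begin{proof}
  Put $g_m=f_m-f$ and choose $u_m\in B_X$ with $\liminf g_m(u_m)>2/K$. By
  Rosenthal's theorem we may pass to a subsequence and assume that $(u_m)$
  is weakly Cauchy. As $(g_m)$ is weak$^*$ null, there are $m_1<m_2<\cdots$
  with $g_{m_k}(u_k)\to0$. The vectors $v_k=\frac12(u_{m_k}-u_k)\in B_X$
  tend weakly to zero, so the last two terms in
  \[
    f_{m_k}(v_k)=\tfrac12 g_{m_k}(u_{m_k})-\tfrac12 g_{m_k}(u_k)+f(v_k)
  \]
  tend to zero. After discarding finitely many $k$ we thus have
  $1\geq\|v_k\|\geq f_{m_k}(v_k)>1/K$. Hence $y_k=v_k/\|v_k\|$ is weakly
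  null and $f_{m_k}(y_k)>1/K$. For large $k$ we also have $f_{m_k}>1/K$ on
  each term of $z$, by weak$^*$ convergence.

  To bound the basis constant, let $E$ be the span of $z$ and fix $C>1$ with
  $Cb(z)<K$. For all large $k$,
  \[
    \|x\|\leq C\|x+ay_k\|\qquad(x\in E,\ a\in\R).
  \]
  Otherwise, along a subsequence, there are unit vectors $e_k\in E$
  converging in norm to some $e$, and scalars $a_k$, with
  $\|e_k+a_ky_k\|<1/C$. Then $|a_k|<2$, so $e_k+a_ky_k\to e$ weakly and
  $1=\|e\|\leq1/C$, which is false. Therefore $b((z,y_k))\leq Cb(z)<K$ for
  large $k$.

  So $f_{m_k}$ is a witness for $(z,y_k)$ for all large $k$. A normalized
  weakly null sequence takes each value only finitely often, so a
  subsequence has all the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
  We prove by induction on $\alpha$ that
  \begin{quote}
    \emph{if $z$ has a witness $f\in P_\alpha(\e)$, then
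    $z\in L_\alpha(K)$.}
  \end{quote}
  The proposition is the case $z=\emptyset$.

  The case $\alpha=0$ was noted above. Let $\alpha>0$ and put
  $\beta_m=\max(\alpha_1,\dots,\alpha_m)<\alpha$. Since
  $f\in P_{\beta_m+1}(\e)$, we can choose $f_m\in P_{\beta_m}(\e)$ with
  \[
    d(f_m,f)<1/m\qquad\text{and}\qquad\|f_m-f\|>\e-1/m .
  \]
  As $\e>2/K$, Lemma~\ref{lem:step} applies and gives $(m_k)$ and $(y_k)$.
  Now $m_k\geq k$, so $\beta_{m_k}\geq\alpha_k$ and the witness $f_{m_k}$
  for $(z,y_k)$ lies in $P_{\alpha_k}(\e)$. By the induction hypothesis
  $(z,y_k)\in L_{\alpha_k}(K)$ for every $k$, and~\eqref{eq:rec} gives
  $z\in L_\alpha(K)$.
\end{proof}

The passage back from trees to the sets $P_\alpha(\e)$ needs no assumption
about $\ell_1$.

\begin{prop}\label{prop:down}
  Let $K\geq1$. If $X$ has an $\ell_1^+$-$K$-weakly null tree of order
  $\alpha$, then $P_\alpha(1/K)\neq\emptyset$.
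\end{prop}

\begin{proof}
  We prove by induction on $\alpha$ that
  \begin{quote}
    \emph{if $z\in L_\alpha(K)$, then some $f\in P_\alpha(1/K)$ is at least
    $1/K$ on each term of $z$.}
  \end{quote}
  Again the proposition is the case $z=\emptyset$.

  Let $\alpha=0$. If $z$ is empty take $f=0$. Otherwise the convex hull of
  the terms of $z$ misses the open ball of radius $1/K$ about zero, and the
  Hahn--Banach theorem provides $f$.

  Let $\alpha>0$ and take $(y_m)$ as in~\eqref{eq:rec}. By the induction
  hypothesis there are $f_m\in P_{\alpha_m}(1/K)$ which are at least $1/K$
  on each term of $(z,y_m)$. Let $m$ run through an infinite subset of the
  set $M$ in~\eqref{eq:cofinal} along which $f_m$ converges weak$^*$, say to
  $f$. Then $f\geq1/K$ on each term of $z$, and since $f(y_m)\to0$,
  \[
    \liminf\|f_m-f\|\geq\liminf\,(f_m-f)(y_m)\geq1/K .
  \]
  For each $\beta<\alpha$ these $f_m$ eventually lie in $P_\beta(1/K)$,
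  by~\eqref{eq:cofinal}, and so $f\in P_{\beta+1}(1/K)$. Hence
  $f\in P_\alpha(1/K)$ by~\eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\alpha<\omega_1$. By Propositions~\ref{prop:up} and~\ref{prop:down},
  $P_\alpha(\e)\neq\emptyset$ for some $\e>0$ if and only if $X$ has an
  $\ell_1^+$-$K$-weakly null tree of order $\alpha$ for some $K\geq1$.
  Taking the supremum of these $\alpha$ gives $\eta(X)=I_w^+(X)$, whether
  that supremum is countable or equal to $\omega_1$.
\end{proof}

\begin{rem}
  The counterpart of Proposition~\ref{prop:up} in~\cite{ajo} has $K=8/\e$,
  and Remark~4.7 there states that any $K>4/\e$ can be reached. Our factor
  $2$ cannot be lowered. To see this let $X=c$, with coordinate functionals
  $e_m^*$ and limit functional $\lambda$, and fix $n\geq1$. We have
  $e_m^*\to\lambda$ weak$^*$ and $\|e_m^*-\lambda\|=2$. By induction on
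  $j\leq n$, every average of $j$ copies of $\lambda$ and $n-j$ coordinate
  functionals lies in $P_j(2/n)$. Thus $P_n(\e)\neq\emptyset$ for $\e=2/n$.

  On the other hand, if $x\in c$ and $(y_m)$ is normalized and weakly null,
  then $\lambda(x+y_m)\to\lambda(x)$ and
  $\limsup\|x+y_m\|\leq\max(\|x\|,1+|\lambda(x)|)$. Given $\delta>0$ and an
  $\ell_1^+$-$K$-weakly null tree of order $n$, we can therefore choose a
  node $(x_i)_1^n$, one term at a time, so that each partial sum $x$
  satisfies $|\lambda(x)|<\delta$ and $\|x\|<1+\delta$. Then $n/K<1+\delta$.
  Since $\delta$ was arbitrary, $K\geq n=2/\e$.
\end{rem}

\end{document}
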